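# Braid analysis of chaos with any number of folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall classified the pseudo-Anosov orbits of Smale's horseshoe whose one-dimensional forcing relations all survive in two dimensions. We solve the same problem for every cyclic permutation, realized as a positive permutation braid. This lets us (i) list all such orbits explicitly, (ii) show that the number with $m$ laps and period $n$ has order $n^{m-2}\varphi(n-2)$, with an exact formula for $m=3$, and (iii) read forced orbits and an entropy bound from the code of an orbit in a horseshoe with any number of branches.

## I. Introduction

A closed orbit of a three-dimensional flow with a disc cross-section is a braid, and one braid can force others to be present [1]. On the interval, forcing is decided by a Markov graph [2]. In the disc it generally requires the train track algorithm [3].

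Tufillaro [4] showed how to avoid that algorithm when a chaotic time series comes from a horseshoe with a single fold. His analysis rests on two results of Hall [5]. The first classifies the pseudo-Anosov *quasi-one-dimensional* (qod) orbits, which force in the disc everything that they force on the interval. There is one for each rational in $(0,1/2)$. The second uses the *depth* of an arbitrary orbit to find the qod orbits that it forces.

Depth was later extended to other families of orbits in the same horseshoe [6]. For several folds, Hall [7] characterized the thickened interval maps with minimal orbit structure by the absence of "bogus transitions". Baik, Rafiqi and Wu [8] gave "one-sided" and "alignment" conditions under which an interval map thickens to a pseudo-Anosov map. These are tests, and do not list the maps that pass them. Farber [9] obtained a list, again indexed by rationals, for maps that send every turning point to an endpoint. With two or more folds, his maps are not the connect-the-dots maps of cycles.

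Here we give the list for all cyclic permutations. To our knowledge neither this classification nor the resulting count was known beyond one fold. We also extend the forcing half of the depth theorem to any number of branches.

Several ingredients are borrowed. Our alignment test is essentially the condition of Ref. [8], and its role in preventing cancellation goes back to Ref. [7]. The rotation behind the classification is a multimodal version of the outside dynamics of de Carvalho and Hall [10]. The use of empty bigons comes from pruning and trellis theory [11,12].

Section II states the results, and section III works them out for three branches. Section IV describes what remains open. The Appendixes contain the proofs.

## II. Orbit Forcing Theory

A *cycle* is a cyclic permutation $\pi=[\pi(1),\dots,\pi(n)]$. Let $f$ be its connect-the-dots map. The *laps* of $\pi$ are the maximal intervals on which $f$ rises or falls. Let $M$ be the transition matrix of $f$ on the edges $e_i=[i,i+1]$, let $\lambda$ be its spectral radius, and put $h_1(\pi)=\log\lambda$. The one-dimensional forcing relation $\sigma\le_1\pi$ holds exactly when $f$ has an orbit with permutation $\sigma$ [2].

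The *permutation braid* $\beta_\pi$ is the positive braid in which strands $i<j$ cross once if $\pi(i)>\pi(j)$, and otherwise do not cross. For unimodal $\pi$ it is the usual horseshoe braid. Write $\sigma\le_2\pi$ if every orientation-preserving homeomorphism of the disc with an orbit of braid type $\beta_\pi$ has one of type $\beta_\sigma$. Let $h_2(\pi)$ be the least entropy of a homeomorphism with an orbit of type $\beta_\pi$. The cycle $\pi$ is *qod* if $\sigma\le_1\pi$ implies $\sigma\le_2\pi$.

Assume $n\ge3$. We say that $\pi$ has a *block structure* if it permutes $r\ge2$ blocks of consecutive points, each of size at least two. Its braid is then reducible, so pseudo-Anosov cycles have no block structure.

An interior point $1<i<n$ is *ordinary* if it is not a turning point. Give each interior point a sign:

- $s(i)=+$ at a maximum, and $s(i)=-$ at a minimum;
- $s(i)=s(\pi(i))$ at an ordinary point of a rising lap;
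- $s(i)=-s(\pi(i))$ at an ordinary point of a falling lap.

This determines $s$, because the orbit of an interior point meets a turning point before it meets $1$ or $n$.

Call $i$ a *right record* if all $\pi(j)$ with $j>i$ lie on one side of $\pi(i)$. Define *left record* in the same way using $j<i$. The cycle is *aligned* if, whenever $\pi(i)$ is interior, $i$ is a right record when $s(\pi(i))=+$ and a left record when $s(\pi(i))=-$.

**Theorem 1** For a cycle without block structure the following are equivalent: (a) $\pi$ is qod; (b) $h_2(\pi)=h_1(\pi)$; (c) $\pi$ is aligned. When they hold, $\beta_\pi$ is pseudo-Anosov.

We now construct all aligned cycles. A *scheme* with $m\ge2$ laps starts from the following data.

1. Points $c_0<\dots<c_m$, named minima and maxima alternately. Lap $k$ joins $c_{k-1}$ to $c_k$, and rises if $c_k$ is a maximum. Interior maxima have sign $+$ and interior minima have sign $-$.
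2. A chosen minimum $\alpha$ and a chosen maximum $\omega$.
3. In each lap, a row of ordinary points of sign $+$ and a row of sign $-$, not yet interleaved. A $+$ point is allowed only on a rising lap right of $\alpha$ or a falling lap left of $\alpha$. A $-$ point is allowed only on a rising lap left of $\omega$ or a falling lap right of $\omega$.

Exactly $m+1$ rows are allowed, so item 3 is a choice of $m+1$ nonnegative integers. Let $n$ be the total number of points and put $N=n-2$. Form four lists, each read from left to right:

- $T$, all points of sign $+$;
- $B$, all points of sign $-$;
- $D$, the ordinary $+$ points and the minima other than $\alpha$;
- $U$, the ordinary $-$ points and the maxima other than $\omega$.

Then $|T|=|D|$ and $|B|=|U|$. Cut $D=D_lD_r$ at $\alpha$ and $U=U_lU_r$ at $\omega$. A scheme is required to satisfy
$$|D_l|=|U_r|=:p .$$
We call $p/N$ its *height*. With a bar denoting reversal, define a permutation term by term:
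$$\alpha\mapsto c_0,\qquad \omega\mapsto c_m,\qquad D_r\overline{U_r}\mapsto T,\qquad \overline{D_l}\,U_l\mapsto B. \tag{1}$$

If this permutation $\pi$ is cyclic, order the points as in kneading theory. Two ordinary points of the same lap are ordered as their images are, with the order reversed on a falling lap. All other pairs are ordered by position.

A lap between $\alpha$ and $\omega$ is *retrograde* if its maximum is nearer to $\alpha$ than its minimum is. The scheme is *admissible* if $\pi$ is cyclic and each retrograde lap satisfies $\pi(\text{minimum})<\pi(\text{maximum})$. There are no retrograde laps when $\alpha$ and $\omega$ are adjacent.

**Theorem 2** Rule (1) is a one-to-one correspondence between admissible schemes and aligned cycles with $m$ laps. An aligned cycle is qod and pseudo-Anosov unless it exchanges the two halves of $\{1,\dots,n\}$. That exception requires $p=N/2$ and $n\le 2m$. Every qod pseudo-Anosov cycle arises in this way.

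For example, take $m=2$ with a maximum at $c_1$. A cyclic scheme has $\omega=c_1$ and $\alpha=c_2$, and its three rows have sizes $N-2p$, $p-1$ and $p$. It is cyclic exactly when $\gcd(p,N)=1$. This recovers Hall's classification.

Let $A_m(n)$ be the number of qod pseudo-Anosov cycles with $m$ laps and period $n$, and let $\varphi$ be Euler's function.

**Theorem 3** For each $m\ge2$ there are constants $c,C>0$ such that, for all large $n$,
$$c\,n^{m-2}\varphi(n-2)\le A_m(n)\le C\,n^{m-2}\varphi(n-2).$$
For $n\ge7$ and $N=n-2$,
$$A_3(n)=\sum_{\substack{1\le p<N/2\\ \gcd(p,N)=1}}(N-2p-1)\;+\;\begin{cases}N\varphi(N/2)/4,&N\text{ even},\\0,&N\text{ odd}.\end{cases}$$

To treat orbits that are not qod we use the *$m$-branch horseshoe* $F$. It maps vertical strips $1,\dots,m$ of a square $Q$, numbered from the left, affinely onto full-width horizontal strips $H_1,\dots,H_m$, numbered from the bottom. Rising and falling branches alternate.

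The gap after strip $j$ maps to a half-annulus, *fold $j$*, which joins $H_j$ to $H_{j+1}$. This fold lies to the right of $Q$ if branch $j$ rises, and to the left otherwise. Horizontal segments in the gap become concentric semicircles. Two forward-invariant caps complete $Q$ to a region $\Omega$ with $F(\Omega)\subset\Omega$, and $F$ extends to a larger disc. Points of the invariant Cantor set $\Lambda$ are coded by sequences in $\{1,\dots,m\}^{\mathbb Z}$.

Let $w\in\Lambda$ lie in $H_j\cup H_{j+1}$. A point $x\in\Lambda$ of the same union *guards $w$ at fold $j$* if

- for a right fold, $x$ is strictly right of $w$ and $F^{-1}x$ is strictly above $F^{-1}w$;
- for a left fold, $x$ is strictly left of $w$ and $F^{-1}x$ is strictly below $F^{-1}w$.

These are comparisons of the codes read forwards and backwards, as in Hall's depth. An orbit $R$ *guards* $w$ if it contains a guard at each fold attached to the horizontal strip containing $w$. A word is *negative* if it contains an odd number of falling branches.

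**Theorem 4** Let $X\subset\Lambda$ consist of the label sequences of bi-infinite paths in a finite strongly connected labelled graph. Suppose that $X$ has positive entropy $h(X)$ and that some closed path is negative. If a periodic orbit $R$ guards every point of $X$, then $R$ forces the orbit of every negative closed path, and $h_2(R)\ge h(X)$.

If one of these forced orbits is qod, then $R$ also forces everything below it in the order $\le_1$.

## III. Three-Branch Braid Analysis

Table I lists the admissible schemes with three laps and $p<N/2$. Appendix E derives it.

**Table I.** The qod pseudo-Anosov cycles with three laps.

| Laps | $(\alpha,\omega)$ | Free row sizes | Cyclic when | Number for given $p$ |
|---|---|---|---|---|
| rise, fall, rise | $(c_2,c_1)$ | $a+b=N-2p$, on laps 1 and 3 | $\gcd(p,N)=2$, $b$ odd | $N/2-p$ |
| fall, rise, fall | $(c_1,c_2)$ | $u+v=N-2p-2$, both on lap 2 | $\gcd(p,N)=1$ | $N-2p-1$ |
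| fall, rise, fall | $(c_1,c_0)$ | $v+b=p-1$, of sign $-$ on laps 1 and 3 | $\gcd(p,N)=2$, $b$ even | $p/2$ |
| fall, rise, fall | $(c_3,c_2)$ | mirror image of the previous row | as in that row | $p/2$ |

The periods $7,\dots,12$ have $2,6,6,10,10,20$ such cycles.

The second row with $N=4$ and $p=1$ gives $[5,3,1,6,4,2]$, for which $\lambda=(3+\sqrt5)/2$. A disc homeomorphism with an orbit of this braid type has entropy at least $\log\lambda\approx0.962$. It also has an orbit of type $\beta_\sigma$ for every $\sigma$ in the Markov graph of the cycle. No orbit of the two-branch horseshoe can certify more entropy than $\log 2$.

For an example of Theorem 4, take the horseshoe whose branches rise, fall and rise. Suppose the periodic code of $R$ contains words $3^k a\,3^k$ and $1^k b\,1^k$, where $a\ne3$, $b\ne1$ and $k\ge2$. Their central symbols supply guards at folds 1 and 2 for every sequence that avoids $1^k$ and $3^k$. Hence $R$ forces every negative periodic orbit avoiding these two runs. For $k=2$ this gives $h_2(R)\ge\log(1+\sqrt2)$, whatever the rest of the code may be.

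## IV. Conclusion

With one fold, a qod orbit is determined by its height. With $m-1$ folds, $m-2$ further integers enter, and the supply of qod orbits grows by a factor of order $n^{m-2}$. Their implications and entropies can still be read from the interval map.

Two limitations remain. We treat permutation braids, whose branches are stacked in order, so templates with nested folds are not covered. Also, Theorem 4 gives a sufficient condition for forcing, whereas Hall's depth theorem has a converse as well.

## Appendix A: Flip orbits

Let $F$ be an orientation-preserving homeomorphism of a disc, smooth near a periodic orbit $R$. Blow up the points of $R$ to boundary circles, and use tildes for lifts to the universal cover. We use two standard facts.

*Entropy.* The number $h_2(R)$ is the exponential growth rate of the action of $F$ on the fundamental group [1]. It is at least the growth rate of the number of essential Nielsen classes of $F^k$ [13].

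*Isotopy stability* [1,14,15]. Suppose a periodic orbit has a strong Nielsen class of nonzero index, and that this class is neither collapsible to a lower period nor peripheral. Then an orbit of the same braid type persists under every isotopy relative to $R$.

A *chord* is an arc that joins two points of the outer boundary and misses $R$. The lifts of finitely many disjoint chords are locally finite, and each separates the cover.

**Lemma 1** Let $y\notin R$ be a saddle fixed by $F^k$, with negative multipliers and unstable curve $W$. Fix finitely many disjoint chords. Suppose each half of $\tilde W$ meets infinitely many lifted chords that $\tilde W$ crosses exactly once. Then $y$ is alone in its Nielsen class for $F^k$, and $R$ forces the braid type of $y$.

*Proof.* A compact connected set containing $\tilde y$ meets only finitely many lifted chords. Each tail of $\tilde W$ is therefore cut off from that set by some chord. So $\tilde W$ is a properly embedded line, and it separates the cover.

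The lift $G$ of $F^k$ that fixes $\tilde y$ preserves orientation and reverses $\tilde W$. It therefore exchanges the two sides of $\tilde W$, and $\tilde y$ is its only fixed point. The index there is $+1$.

Now take $k$ to be the least period, for which the multipliers are also negative. Any lift commuting with $G$ must fix $\tilde y$. Thus $G$ is not a power of a lift of a lower iterate, and it commutes with no nontrivial deck transformation. The class is neither collapsible nor peripheral, and isotopy stability applies. ∎

## Appendix B: Proof of Theorem 4

Suppose $w\in H_j\cup H_{j+1}$. Its *mirror point* is its reflection in the horizontal line midway between these strips. A guard at fold $j$ has height strictly between those of $w$ and its mirror point, and lies on the side of $w$ facing the fold.

**Lemma 2** Let $y\in\Lambda\setminus R$ be periodic, with unstable curve $W$, and let $V$ be the vertical chord through $y$. Suppose that $w\in W\cap V$ and all its backward iterates are guarded by $R$. Then the lifts of $W$ and $V$ through $\tilde w$ meet only at $\tilde w$.

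*Proof.* Neither $W$ nor $V$ meets $R$. If the conclusion fails, follow $\tilde W$ from $\tilde w$ to its first return $\tilde w'$ to $\tilde V$. The two arcs from $\tilde w$ to $\tilde w'$ bound a compact disc $\Delta$ with convex corners.

While $w$ and $w'$ lie in the same $H_i$, the map $F^{-1}$ takes the segment between them to a longer vertical segment in $Q$. After pulling back finitely many times, we may assume they lie in different strips. Call the segment $I$. Say that $\Delta$ lies locally to the right of $\tilde I$; the other case is symmetric.

Take a horizontal segment from an interior point of $I$ to the right side of $Q$. Its lift starts into $\Delta$ and cannot meet $\tilde I$ again. It cannot meet the unstable side of $\Delta$ either. Unstable curves cross $Q$ in full horizontal segments, so that side would then reach the interior of $\tilde I$. The lift thus stays in $\Delta$. It follows that the open half-strip to the right of $I$ contains no point of $R$.

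Suppose $I$ crosses the gap between $H_j$ and $H_{j+1}$, and fold $j$ is on the left. The midline of the gap then runs rightwards to the boundary of the disc without meeting $F(\Omega)$, which contains all the unstable curves. Its lift would stay in $\Delta$, which is impossible. Since folds alternate sides, $I$ crosses exactly one gap, and its fold is on the right.

Start at an endpoint of $I$ nearest the midline of this gap. The unstable side of $\Delta$ runs right, turns round the fold, and returns to the mirror point, which lies on $I$. It encloses no point of $R$, so its lift returns to $\tilde I$. Hence $w$ and $w'$ are mirror points. The empty half-strip now shows that $w$ has no guard at this fold, a contradiction. ∎

To prove the theorem, let $y\notin R$ be the periodic point of a negative closed path of length $k$. Since $X$ is infinite, we can insert into the repeated path a detour with a different label and with length divisible by $k$. After shifting, this gives a point $w\in X\cap W\cap V$ other than $y$.

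The points $F^{jk}(w)$ with $j\ge0$ lie on $V$ and run out along both halves of $W$. By Lemma 2, $\tilde W$ crosses the corresponding lifts of $V$ exactly once. Lemma 1 shows that $y$ is forced and forms an essential Nielsen class by itself.

The labels of closed paths at a fixed vertex grow at rate $h(X)$. Appending a fixed negative closed path makes any positive one negative. So essential classes grow at rate at least $h(X)$, and $h_2(R)\ge h(X)$. ∎

## Appendix C: Proof of Theorem 1

The edges reachable from a given edge form an invariant set containing the whole cycle. If this set were proper, its components would give a block structure. Hence $M$ is irreducible.

Some $i$ has $\pi(i)>i$ and $\pi(i+1)<i+1$, so some falling edge covers itself. Thus $M$ is primitive and $\lambda>1$. Rescale the edges by a positive eigenvector so that $f$ has slope $\pm\lambda$. We keep the names $1,\dots,n$ for the points of the cycle.

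**The thick map.** Cut a rectangle into junctions $J_1,\dots,J_n$, each containing one puncture, and strips $E_1,\dots,E_{n-1}$ between them. Place a vertical chord in each strip. Let $F$ map $J_i$ into $J_{\pi(i)}$ and stretch $E_i$ monotonically from $J_{\pi(i)}$ to $J_{\pi(i+1)}$, contracting vertical fibres. Where images overlap, later strips are laid above earlier ones.

The punctures have braid type $\beta_\pi$. Every other periodic orbit of $f$ gives a saddle orbit of $F$ with the same permutation $\sigma$ and multipliers of the same sign. Its braid type is $\beta_\sigma$. Indeed, the image of an arc joining consecutive points passes above the images of earlier points and below those of later points. The same argument applies to periodic orbits of the $m$-branch horseshoe.

A *passage* crosses an interior junction $J_v$ directly above ($+$) or below ($-$) its puncture. It is *bad* if its side is $s(v)$, and *good* otherwise. A *wrap* enters a junction, circles the puncture and leaves by the same strip.

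The map $F$ preserves sides on rising laps and exchanges them on falling laps. The inside of a fold is the upper side at a maximum and the lower side at a minimum. Consequently:

- at an ordinary point, good passages map to good passages and bad to bad;
- at a turning point, a good passage maps to a wrap, and a bad one to a U-turn enclosing no puncture;
- wraps map to wraps.

If $F(E_j)$ passes the puncture $\pi(i)$, it passes above when $j>i$ and below when $j<i-1$. So all passages of the strips $F(E_j)$ are good exactly when $\pi$ is aligned.

**(b) implies (c).** Always $h_2\le h_1$, since $M$ bounds the growth of strip crossings. If $\pi$ is not aligned, a bad passage eventually becomes a removable U-turn. For some $k$, tightening $F^k$ then gives a crossing matrix $M'\le M^k$ with $M'\ne M^k$. As $M^k$ is primitive, the spectral radius of $M'$ is less than $\lambda^k$. Hence $h_2(\pi)<h_1(\pi)$.

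**(c) implies (a).** We need a negative representative of each forced cycle. Such representatives are studied in Ref. [16]; we include a proof.

**Lemma 3** If $\sigma\le_1\pi$ and $\sigma\ne\pi$, then $f$ has an orbit with permutation $\sigma$ and negative multiplier.

*Proof.* Let $x_0$ be the largest point of an orbit with permutation $\sigma$ and period $k$, and suppose its multiplier is positive. Let $x_1$ be the next fixed point of $f^k$ to the right. Then $f^k(x)>x$ on $(x_0,x_1)$.

On this interval the points $x,f(x),\dots,f^{k-1}(x)$ keep their order, with $x$ largest. For at a first collision, $f^k(x)$ would equal one of them and so be at most $x$.

The slope of $f^k$ just left of $x_1$ must be $-\lambda^k$. Hence $x_1<n$. Since $x_1$ is the largest point of its orbit, it is not on the cycle $\pi$.

If $x_1$ had period $k'<k$, then $f^{k'}$ would have negative slope there. This would give $f^{k'}(x)>x$ just left of $x_1$, contrary to the order above. So $x_1$ has period $k$, permutation $\sigma$ and negative multiplier. ∎

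Let $y$ be the corresponding saddle of $F$. If $\pi$ is aligned, the unstable curve of $y$ consists of strip crossings, good passages and wraps. It never backtracks in the tree dual to the lifted chords, so it crosses each lifted chord at most once. Both halves cross infinitely many, because $M$ is primitive. Lemma 1 gives $\sigma\le_2\pi$.

**(a) implies (b).** Forcing cannot increase $h_2$, so the following lemma is enough.

**Lemma 4** $\ \sup\{h_2(\sigma):\sigma\le_1\pi\}\ge h_1(\pi)$.

*Proof.* Label each edge $e_i$ by its lap. Paths in the Markov graph then give points of the horseshoe with the same laps. A finite path is determined by its labels and its last edge.

For each edge $e$, consider the label sequences that can follow $e$ and those that can precede it. Each set has a largest and a smallest member in the horseshoe order. Deleting the symbol nearest $e$ from an extreme sequence gives another extreme sequence. These finitely many sequences are therefore eventually periodic. Since $\lambda>1$, we can choose a path $u$ whose label occurs in none of them.

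Let $X$ consist of the labels of all concatenations of closed paths that begin with $u$ and have length at most $L$. By primitivity, at least $c\lambda^L$ of these paths have length $L$, for some $c>0$ and all large $L$. Hence $h(X)\ge\log\lambda-O(1/L)$. For large $L$ one of the paths is negative, because the falling edge that covers itself can be repeated.

The label of $u$ occurs in every window of length $2L$ of every sequence in $X$. So each future and each past in $X$ differs from the extreme ones within $2L$ symbols.

Choose a closed path containing every path of length $4L+1$, and let $R$ be its horseshoe orbit. Given $w\in X$, let $e$ be its edge at time $-1$. Any past of $e$ can be joined to any future of $e$. Thus $R$ contains points with edge $e$ at time $-1$ that follow any chosen extreme past and extreme future for $2L$ symbols. These points guard $w$ at every fold attached to its strip. Theorem 4 gives $h_2(R)\ge h(X)$.

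Lap itineraries determine the order of points both for $f$ and in the horseshoe. So the permutation of $R$ is that of an orbit of $f$. Let $L\to\infty$. ∎

**Thurston type.** Suppose $\pi$ is aligned. Attach a loop round each puncture $v$ at a vertex on side $s(v)$, using either side at the endpoints, and join consecutive vertices by the edges $e_i$. Good passages and wraps traverse a loop once. Hence $F$ induces a graph map that permutes the loops and sends each $e_i$ to a path in which edges and loops alternate. This map is efficient, with transition matrix $M$.

The edges $e_i$ at a vertex form one gate, since they are identified at the next turning point. That gate is joined to both ends of the loop. An efficient map with irreducible transition matrix and connected gates at every vertex represents a pseudo-Anosov class [3]. This completes the proof of Theorem 1. ∎

## Appendix D: Proof of Theorem 2

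**From cycles to schemes.** Let $\pi$ be aligned. Take $c_0,\dots,c_m$ to be its endpoints and turning points, put $\alpha=\pi^{-1}(1)$ and $\omega=\pi^{-1}(n)$, and use the signs $s$.

An ordinary $+$ point on a rising lap is a right record with all later values larger, so it lies right of $\alpha$. On a falling lap it is a left record with all earlier values larger, so it lies left of $\alpha$.

A minimum right of $\alpha$ is not a left record, since both the value $1$ and a larger value precede it. Its image therefore has sign $+$, and it is a right record. The other cases are symmetric. Thus item 3 of the definition holds, and we obtain:

| Point in | Sign of image | Record property |
|---|---|---|
| $D_r$ | $+$ | all later values are larger |
| $U_r$ | $+$ | all later values are smaller |
| $D_l$ | $-$ | all earlier values are larger |
| $U_l$ | $-$ | all earlier values are smaller |

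It follows that $\pi$ maps $D_r\overline{U_r}$ increasingly onto $T$, and $\overline{D_l}U_l$ increasingly onto $B$. This is rule (1). The equality $|T|=|D|$ gives $|D_l|=|U_r|$. The scheme is admissible, and the kneading rule recovers the order of its points.

**From schemes to cycles.** Take an admissible scheme. Since $\pi$ is cyclic, two distinct points cannot both remain ordinary points of a common lap forever. The kneading rule therefore defines a linear order.

The lists $T$ and $B$ are increasing in this order. Indeed, two members of one row map into a single list, in the same order on a rising lap and in the opposite order on a falling lap. Induction on the time at which they separate proves the claim.

By (1), values on $D$ increase away from $\alpha$, and values on $U$ decrease away from $\omega$. Moreover, values on $D_r$ are below those on $U_r$, and values on $D_l$ are below those on $U_l$.

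Consider a lap with minimum $a$ and maximum $b$. We must show that $\pi(a)<\pi(b)$ and that its ordinary points have intermediate values.

- If the lap is not between $\alpha$ and $\omega$, it has only one allowed row, and the inequalities just listed give the claim.
- If it is retrograde, it has no ordinary points, and admissibility gives the claim.
- Otherwise, let $x$ be an ordinary $+$ point, so that $\pi(a)<\pi(x)$. If $b=\omega$, then $\pi(x)<\pi(b)$. If not, the next lap beyond $b$ is retrograde, with minimum $a'$, and $\pi(x)<\pi(a')<\pi(b)$. The same comparison gives $\pi(a)<\pi(b)$. Points of sign $-$ are symmetric.

Thus $\pi$ has the prescribed laps, and (1) shows that the signs obey the recursion for $s$. For $i\in D_r$, the least value on $[i,n]$ occurs at $i$ or at a later minimum. Later minima have larger values, so $i$ is a right record. The other three lists are symmetric. Hence $\pi$ is aligned and has the scheme we began with.

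**The rotation.** Define a map $\tau$ on the interior points as follows. It fixes ordinary points. It sends a maximum to the adjacent minimum on the side away from $\alpha$, and a minimum to the adjacent maximum on the side away from $\omega$.

The lap crossed has no ordinary point of the sign concerned. So $\tau$ maps $T$ onto $D$ and $B$ onto $U$, preserving order. By (1),
$$\rho=\pi\circ\tau\ \text{ rotates the cyclic list }\ O=T\overline B\ \text{ back by }p\text{ places}. \tag{2}$$
Every orbit of $\rho$ contains a turning point, since otherwise it would be a proper cycle of $\pi$. Therefore
$$\gcd(p,N)\le m-1. \tag{3}$$

**Block structures.** Suppose an aligned cycle permutes $r\ge3$ blocks. Some end block maps to an interior block $K$. The values $1$ and $n$ are then taken outside that end block, so its points can be records in only one direction. Hence $s$ is constant on $K$.

We claim that an interior block of constant sign, say $+$, contains no turning point. Such a point $c$ would be a maximum, with an ordinary neighbour in the block, say $c-1$. Then $c-1\in D_r$, so $\pi(c-1)<\pi(c+1)<\pi(c)$. This puts $c+1$ in the block too, and so $c+1\in D_l$. But $c-1$ is right of $\alpha$, a contradiction.

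It follows that $\pi(K)$ is again an interior block of constant sign. By induction all blocks are interior, which is absurd.

Now suppose $r=2$. Then $\alpha$ is in the right half, $\omega$ is in the left half, and the middle edge falls. A falling lap crossed by $\tau$ lies right of $\alpha$ or left of $\omega$, so $\tau$ preserves the halves.

The interior points of each half form an arc of $O$ with $N/2$ points, and $\rho$ exchanges these arcs. Thus $p=N/2$, and (3) gives $n\le2m$. The remaining assertions follow from Theorem 1. ∎

## Appendix E: Proof of Theorem 3

Constants in this Appendix depend only on $m$.

**Upper bound.** There are boundedly many choices in items 1 and 2 of a scheme. By (3), there are at most $(m-1)\varphi(N)$ choices of $p$.

Split the $m+1$ rows into three groups: $+$ rows on falling laps, $-$ rows on falling laps, and rows on rising laps. The numbers $p$ and $N$ fix the total size of each group. Each group contains a row, since otherwise $\pi(1)=1$, or $\pi(n)=n$, or $\pi$ exchanges $1$ and $n$. This leaves $O(N^{m-2})$ choices.

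**Lower bound.** Let the last lap fall and take $\omega=c_{m-1}$. Take $\alpha=c_m$ for even $m$, and $\alpha=c_{m-2}$ for odd $m$. There are no retrograde laps. Choose $p\in[N/4,N/3]$ coprime to $N$. For large $N$, the number of choices is at least a constant times $\varphi(N)$.

For even $m$, choose freely the sizes of the rows on laps $1,\dots,m-2$. For odd $m$, choose freely those on laps $1,\dots,m-3$ and the $-$ row on lap $m-1$. Let each of these $m-2$ integers range over $[0,N/(10m)]$. The remaining three sizes are determined, and are nonnegative for large $N$.

In $O$, the turning points are separated by $m-1$ gaps. Our free integers are the sizes of all but one of these gaps, except that $p$ is added to the last integer when $m$ is odd.

Suppose $\rho$ visits the turning points in the cyclic order $c_1,\dots,c_{m-1}$. Use (2) to compute the first return of $\pi$ to these points.

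- For even $m$ it is $c_j\mapsto c_{j+2}$, with indices modulo $m-1$.
- For odd $m$ it is $c_j\mapsto c_{j+2}$ for $j\le m-3$, together with $c_{m-2}\mapsto c_2$ and $c_{m-1}\mapsto c_1$.

Both are single cycles. Every orbit of $\pi$ meets a turning point, so $\pi$ is cyclic.

It remains to arrange this visiting order. A gap of size $g$ corresponds to a difference $-(g+1)p^{-1}\pmod N$ between visiting times. The desired order holds whenever each of the $m-2$ differences, divided by $N$, lies in a suitable fixed arc of $\mathbb R/\mathbb Z$. One may take small arcs about the differences given by the times $j/(m-1)$.

Apply the Erdős–Turán inequality [17], bounding each exponential sum as a geometric series. For a suitable constant $H$, each of these conditions holds for a fixed positive proportion of the values of its free integer, unless
$$bp\equiv h\pmod N\quad\text{for some }1\le h\le H,\ |b|\le H .$$
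For $N>H$ this excludes only boundedly many $p$. Each remaining $p$ gives at least a constant times $N^{m-2}$ admissible schemes. All are pseudo-Anosov, because $p<N/2$.

**Three laps.** Excluding a fixed endpoint and the two-cycle $\{1,n\}$ leaves the four choices in Table I. The equations $|D_l|=|U_r|=p$ give the stated row sizes.

Skip the endpoints in the orbit of $\pi$. In the second row of the table the result is $\rho$, which is cyclic exactly when $\gcd(p,N)=1$. In the other rows it is $\rho$ preceded by the transposition of $c_1$ and $c_2$. This is cyclic exactly when $\gcd(p,N)=2$ and the two points are an odd distance apart in $O$. That distance is $p+b$ in the first row and $b+1$ in the third. This proves Table I.

For $N\ge5$, inequality (3) excludes $p=N/2$. Each $p<N/2$ with $\gcd(p,N)=2$ contributes $(N/2-p)+p/2+p/2=N/2$ cycles. For even $N$ there are $\varphi(N/2)/2$ such values of $p$. Adding the second row gives the formula. ∎
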